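\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
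\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Envelopes and osculates in arbitrary genus]{Envelopes and osculates of Willmore curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC--class: 53Axx, 53Cxx, 30Fxx}
\maketitle

\section{Introduction}

A conformal map of a Riemann surface $M$ into $S^4=\HP^1$ is the simplest kind of quaternionic holomorphic curve, and the projective geometry of such curves is a source of transformations of surfaces. Leschke and Pedit \cite{LP} studied two of these for Frenet curves $f:M\to\HP^n$. Cutting the $k$-th osculating spaces of $f$ with a fixed subspace $H\subset\H^{n+1}$ of codimension $k$ gives an \emph{osculate} of $f$. For $k=1$ it is called a \emph{tangent curve} of $f$, and $f$ is an \emph{envelope} of it.

The main result of \cite{LP} concerns genus zero. It asserts that every tangent curve of a Willmore sphere is Willmore, and that every Willmore sphere other than a twistor projection has a Willmore envelope. In higher genus only constrained Willmore curves are expected there. The proofs rest on the assertion that a Frenet curve is Willmore, that is, critical for the Willmore energy, exactly if its canonical complex structure $S$ is harmonic. The closest related work is \cite{Le}, which deals with the dual operations. It observes that enlarging the linear system of a curve preserves criticality, and it records from \cite{Pe} that projections of Willmore curves need not be Willmore; see also \cite{BP}.

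We determine how both constructions act on Willmore curves over compact surfaces of every genus, with Weierstrass points allowed. A Willmore curve carries certain closed $\End(\H^{n+1})$--valued $1$--forms, which we call its \emph{currents}. Our main result, Theorem \ref{t:main}, states that \emph{the osculate of $f$ with respect to $H$ is Willmore if and only if $f$ is Willmore and has a current with values in $H$}. Thus every Frenet envelope of a Willmore curve is Willmore, without any conformal constraint. The existence theorem for envelopes also extends to all genera. For instance, every compact Willmore surface in $S^4$ other than a twistor projection has a Willmore envelope with translational monodromy.

Osculates behave in the opposite way. In any genus, all osculates of $f$ are Willmore if and only if the dual curve of $f$ is a twistor projection. We also find exactly the hyperplanes whose tangent curves have harmonic $S$. These results correct two statements of \cite{LP}. There is a Willmore sphere in $\HP^2$ none of whose tangent curves is Willmore, and there is a Willmore torus in $\HP^3$ for which $S$ is not harmonic.

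The main work lies in finding the Euler--Lagrange equation. For $n\ge2$ the Frenet condition is a real constraint, so Lagrange multipliers appear. Their leading terms are holomorphic differentials of degrees $3,\dots,n+1$. Moreover, the constraint can degenerate, and then an infinitesimal variation need not come from an actual one. The same difficulty occurs for constrained Willmore surfaces at isothermic immersions \cite{BPP}, where it was resolved by Sch\"atzle \cite{Sch}. We show that every second order obstruction has infinite positive and negative index. This gives the Euler--Lagrange equation with no nondegeneracy assumption.

\section{Currents of Frenet curves in $\HP^n$}

We keep the notation of \cite{LP} and refer to \cite{BFLPP,FLPP} for background. Let $M$ be a connected Riemann surface with complex structure $J$ and canonical bundle $K$, and put $*\omega=\omega\circ J$. Let $(V,\nabla)$ be a flat quaternionic bundle of rank $n+1\ge2$, and write $d$ for $d^\nabla$. A line subbundle $L\subset V$ is a map $f:M\to\HP^n$ if $\nabla$ is trivial, and a curve with monodromy in general.

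A \emph{Frenet curve} consists of a smooth full flag $L=V_0\subset\dots\subset V_n=V$ and a smooth complex structure $S$ on $V$ which preserves the flag, subject to two conditions. First, $\nabla\Gamma(V_k)\subset\Omega^1(V_{k+1})$, and the induced forms $\delta_k\in\Omega^1(\Hom(V_k/V_{k-1},V_{k+1}/V_k))$ satisfy
\begin{equation}\label{eq:delta}
*\delta_k=S\delta_k=\delta_kS,\qquad \delta_k\not\equiv0,\qquad 0\le k<n .
\end{equation}
Second, in the decomposition $\nabla=\hat\nabla+A+Q$ with $\hat\nabla S=0$, $*A=SA=-AS$ and $*Q=-SQ=QS$, we have
\begin{equation}\label{eq:can}
AV\subset L,\qquad QV_{n-1}=0 .
\end{equation}
Each equation in \eqref{eq:can} implies the other \cite[Sec.~2]{LP}. The $\delta_k$ are holomorphic with respect to $\hat\nabla$. Their zeros form the discrete set $D$ of \emph{Weierstrass points}, and $f$ is \emph{unramified} if $D$ is empty. The curve is the twistor projection of a holomorphic curve in $\CP^{2n+1}$ exactly if $A\equiv0$, and its dual curve is one exactly if $Q\equiv0$ \cite[Sec.~3]{BP}.

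Subscripts $\pm$ denote the parts commuting and anticommuting with $S$. We split $1$--forms as $\omega=\omega'+\omega''$ with $*\omega'=S\omega'$ and $*\omega''=-S\omega''$. Arguments ``by type'' use
\[
(\alpha\wedge\beta)(X,JX)=\alpha_X(*\beta)_X-(*\alpha)_X\beta_X ,
\]
which vanishes if $*\alpha=\pm\alpha S$ and $*\beta=\pm S\beta$ with equal signs. With $V_k=0$ for $k<0$ and $V_k=V$ for $k>n$, let
\[
\Ff_m=\{B\in\End(V)\mid BV_k\subset V_{k-m}\text{ for all }k\},\qquad \Rr=\Ff_n=\Hom(V/V_{n-1},L).
\]
We have $\nabla S=2(*Q-*A)$. By \eqref{eq:can} and type, as in \cite[Lemmas 4.1, 4.3]{LP}, this gives
\begin{equation}\label{eq:dQ}
d{*A}=d{*Q}\in\Omega^2(\Rr_-).
\end{equation}

\begin{definition}\label{d:current}
A \emph{multiplier} is a form $\eta\in\Omega^1(\Ff_1)$ whose induced forms $\eta_k\in\Omega^1(\Hom(V_{k+1}/V_k,V_k/V_{k-1}))$ satisfy
\[
*\eta_k=S\eta_k=\eta_kS\quad\text{and}\quad \sum_{k=0}^{n-1}\eta_k\delta_k=0 .
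\]
Here $\eta_k\delta_k$ is read as a quadratic differential by identifying $S$ with $i$. A \emph{current} of $f$ is a closed form $\xi=*Q+\eta$ where $\eta$ is a multiplier. We call $f$ \emph{harmonic} if $S$ is harmonic, that is, if $*Q$ is a current.
\end{definition}

Every form in $\Omega^1(\Ff_2)$ is a multiplier. For $n=1$ the only multiplier is zero.

Let $1\le k<n$ and let $H\subset V$ be a parallel subbundle with $V=V_{k-1}\oplus H$. For trivial $\nabla$, almost every subspace of codimension $k$ has this property, since meeting a given fiber of $V_{k-1}$ is a condition of real codimension $4$. The \emph{$k$-th osculate} $\tilde f$ with respect to $H$ is $\tilde L=V_k\cap H\subset H$. The terms osculate, tangent curve and envelope always refer to this situation.

Let $\pi:V\to H$ be the projection along $V_{k-1}$. The flag $\tilde V_m=V_{k+m}\cap H$ and $\tilde S=\pi S|_H$ satisfy \eqref{eq:delta} with $\tilde\delta_m=\delta_{k+m}$. Identifying $V_k/V_{k-1}=\tilde L$, we have $\nabla\pi=-\delta_{k-1}(1-\pi)$. Separating types in $\nabla\tilde S=(\pi\nabla S+(\nabla\pi)S)|_H$ gives
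\begin{equation}\label{eq:osc}
\tilde Q=\pi Q|_H,\qquad 2{*\tilde A}=\delta_{k-1}(1-\pi)S|_H .
\end{equation}
So $\tilde f$ is a Frenet curve, as shown in \cite{LP}. Its currents can be read off from those of $f$.

\begin{theorem}\label{t:currents}
The map $\tilde\xi\mapsto\tilde\xi\pi$ is a bijection from the currents of $\tilde f$ onto the currents $\xi$ of $f$ with $\xi V\subset H$.
\end{theorem}
\begin{proof}
A current $\tilde\xi=*\tilde Q+\tilde\eta$ vanishes on $\tilde L$, and $\nabla\pi$ takes values in $\tilde L$. Hence $d(\tilde\xi\pi)=-\tilde\xi\wedge\nabla\pi=0$. Since $\tilde Q\pi=\pi Q$, we have
\[
\tilde\xi\pi-*Q=\tilde\eta\pi-(1-\pi){*Q}.
\]
The first term on the right is a multiplier of $f$. The second annihilates $V_{n-1}$ and has values in $V_{k-1}\subset V_{n-2}$, so it lies in $\Omega^1(\Ff_2)$.

Conversely, let $\xi=*Q+\eta$ be a current with values in $H$. Then $\xi V_k=\eta V_k\subset V_{k-1}\cap H=0$. Thus $\xi=\xi\pi$ and $\eta_0=\dots=\eta_{k-1}=0$. It follows that $\pi\eta|_H$ is a multiplier of $\tilde f$, and that $\xi|_H=*\tilde Q+\pi\eta|_H$ is a current.
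\end{proof}

\section{Osculates and envelopes of Willmore curves}

Put $\tr{B}=\frac14\operatorname{tr}_\R B$. We use the definition of \cite[Def.~3.1]{LP}.

\begin{definition}
A Frenet curve over a compact surface is \emph{Willmore} if it is critical for
\[
W=2\int_M\tr{A\wedge*A}
\]
under all variations by Frenet curves in $(V,\nabla)$. As in \cite{LP}, the flag, $S$ and $J$ all vary smoothly.
\end{definition}

\begin{theorem}\label{t:EL}
A Frenet curve over a compact surface is Willmore if and only if it has a current. For $n=1$, and for unramified spheres, this holds if and only if the curve is harmonic.
\end{theorem}
\begin{proof}
After gauge transformations $B_t$ with $B_0=1$, a variation fixes the flag and $S$ and replaces $\nabla$ by $\nabla_t=B_t^{-1}\nabla B_t$. The complex structures near $J$ are $J_\mu=(1+\mu)J(1+\mu)^{-1}$, where $\mu\in\Gamma(\End(TM))$ is small and anticommutes with $J$.

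Fix a connection $\nabla^0$ preserving $S$ and the flag, and let $\omega_0=\nabla-\nabla^0$. Let $\Tt\subset T^*M\otimes\End(V)$ be the bundle of all $\omega$ such that
\begin{equation}\label{eq:T}
\omega_+'\in T^*M\otimes\Ff_{-1},\quad \omega_+''\in T^*M\otimes\Ff_0,\quad \omega_-'V\subset L,\quad \omega_-''V_{n-1}=0 .
\end{equation}
The corresponding bundle for $J_\mu$ is $\Tt_\mu=\Tt\circ(1+\mu)^{-1}$. For small $t$, conditions \eqref{eq:delta} and \eqref{eq:can} say precisely that $\nabla_t-\nabla^0\in\Gamma(\Tt_{\mu_t})$. So the tangent $(u,\mu)=(\dot B,\dot\mu)$ of a variation satisfies
\begin{equation}\label{eq:lin}
\nabla u+\omega_0\circ\mu\in\Gamma(\Tt).
\end{equation}

From $\dot A=(\nabla u)_-'-\frac12S\,\dot{*}(A+Q)$ and Stokes' theorem we get
\begin{equation}\label{eq:Wdot}
\dot W=4\int_M\tr{\nabla u\wedge*A}=-4\int_M\tr{*Q\wedge\nabla u}.
\end{equation}
The terms containing $\dot*$ drop out because $Q_XA_Y=0$ and $\tr{A\wedge\dot*A}=0$. The latter holds since $\tr{A_XA_Y}$ is a multiple of a conformal metric.

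Call $\eta\in\Omega^1(\End(V))$ a \emph{weak multiplier} if
\begin{equation}\label{eq:weak}
\tr{\eta\wedge\omega}=0\ \text{ for all }\omega\in\Tt,\qquad \tr{\eta\wedge(\omega_0\circ\mu)}=0\ \text{ for all }\mu .
\end{equation}
If $\eta\in\Omega^1(\Ff_1)$ and $*\eta_k=S\eta_k=\eta_kS$, the first condition holds by type, and the second is equivalent to $\sum\eta_k\delta_k=0$. So multipliers are weak multipliers. If $*Q+\eta$ is a current, then \eqref{eq:lin} gives $\tr{\eta\wedge\nabla u}=0$, and hence $\dot W=-4\int\tr{(*Q+\eta)\wedge\nabla u}=0$.

Conversely, let $f$ be Willmore. By \eqref{eq:Wdot} and Corollary \ref{c:lagrange} below, $*Q+\eta$ is closed for some weak multiplier $\eta$. By \eqref{eq:dQ} and Lemma \ref{l:weak}, subtracting an exact form turns $\eta$ into a multiplier.

For $n=1$ we have $\eta=0$. For an unramified sphere we bring $\eta$ into the normal form of Lemma \ref{l:normal}(i). Then $\eta=0$ by Lemma \ref{l:normal}(ii), because $S^2$ has no nonzero holomorphic differentials of positive degree.
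\end{proof}

Theorems \ref{t:currents} and \ref{t:EL} together give our main result.

\begin{theorem}\label{t:main}
Let $f$ be a Frenet curve in $\HP^n$, possibly with monodromy, over a compact Riemann surface of any genus, and let $1\le k<n$. The $k$-th osculate of $f$ with respect to $H$ is Willmore if and only if $f$ is Willmore and has a current with values in $H$. In particular, every Frenet envelope of a Willmore curve is Willmore.
\end{theorem}

Next we construct envelopes. For harmonic curves the construction is that of \cite[Thm.~3.8]{LP}, where the Willmore property was obtained in genus zero.

\begin{theorem}\label{t:exist}
Let $M$ be compact and let $\tilde f:M\to\HP^{n-1}$ be a Willmore curve which is harmonic or unramified. If $\tilde f$ is not a twistor projection, then it is a tangent curve of a Willmore curve in $\HP^n$ with translational monodromy.
\end{theorem}
\begin{proof}
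Let $H$ be the trivial $\H^n$--bundle. There is a closed form $\zeta=*\tilde A+\eta$ with values in $\Hom(H,\tilde L)$ and with $\eta\tilde L=0$. For harmonic $\tilde f$ we take $\eta=0$, and otherwise we use Theorem \ref{t:EL} and Lemma \ref{l:normal}(i). Since $\tilde\delta_0\wedge\zeta=0$, we have $*\zeta=\tilde S\zeta$.

With $\psi$ and $q$ as in Lemma \ref{l:frame}, we can thus write locally $\zeta=\psi\,dz\,\theta$ with $\theta\in\Gamma(\Hom(H,\H))$. From $\zeta\psi=*\tilde A\psi$ we get $\theta(\psi)=ijq$, and $d\zeta=0$ becomes
\[
\tfrac12(\theta_x+i\theta_y)=jq\,\theta=\theta\circ(\psi\, i\,\theta).
\]
Composition with the smooth endomorphism $\psi i\theta$ commutes with left multiplication by $i$. So $\theta$ is a holomorphic section of a complex holomorphic vector bundle \cite{KM}.

If $\zeta\equiv0$, then $\tilde A\equiv0$; in the unramified case this follows from $q\equiv0$ and \eqref{eq:A}. Hence near each point $\theta=z^r\theta_1$ with $\theta_1$ smooth and nowhere zero. Moreover $*\tilde A=\psi z^rdz\,\vartheta$ with $\vartheta$ smooth. This is clear if $\eta=0$. In the unramified case it follows from \eqref{eq:A}, because $q$, and hence each $\del^mq$, is a smooth multiple of $\bar z^r$.

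The kernels of $\theta_1$ form a smooth hyperplane bundle. By Sard's theorem some $b\in\H^n$ lies in none of its fibers. The closed form $\omega=\zeta b$ is locally $\psi z^rdz\,\theta_1(b)$, with $\theta_1(b)$ nowhere zero. Therefore
\[
*\omega=\tilde S\omega=\omega N,\qquad 2{*\tilde A}=\omega\beta
\]
define smooth $N:M\to\H$ and $\beta\in\Gamma(\Hom(H,\H))$. They satisfy $N^2=-1$ and $N\beta+\beta\tilde S=0$.

On $V=\varphi\H\oplus H$ define a connection and a complex structure by
\[
\nabla\varphi=\omega,\qquad S\varphi=\varphi N,\qquad Sv=\varphi\beta(v)+\tilde Sv\quad(v\in H).
\]
The connection is flat, and its monodromy consists of translations by the periods of $\omega$. The flag $V_k=\varphi\H\oplus\tilde V_{k-1}$ satisfies \eqref{eq:delta}. Differentiating $\pi S=\tilde S\pi$ gives $\pi\nabla S=2{*\tilde Q}\pi$, so $\pi A=0$, which is \eqref{eq:can}. Thus $L=\varphi\H$ is a Frenet envelope of $\tilde f$. It is Willmore by Theorem \ref{t:main}.
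\end{proof}

\begin{rem}
Twistor projections have to be excluded. An envelope of a sphere provides a closed $\tilde L$--valued form $\omega\not\equiv0$. If $q=0$, the computation above gives $\omega=\omega_1+\omega_2j$ with holomorphic $\C^{2n}$--valued $1$--forms $\omega_a$, and these vanish on $S^2$.

The monodromy cannot be avoided either. For the Clifford torus, the quaternionic holomorphic line bundle $H/\tilde L$ has degree $0$ and Willmore energy $2\pi^2$. An envelope without monodromy would give $H/\tilde L=V/V_1$ three independent holomorphic sections, and hence a nonzero one with two zeros. The Pl\"ucker estimate \cite[Cor.~4.8]{FLPP} for a single section reads $W\ge4\pi(\#\text{zeros}-\deg)$, and would give $2\pi^2\ge8\pi$.
\end{rem}

For harmonic tangent curves the criterion becomes explicit, and $M$ need not be compact.

\begin{theorem}\label{t:harm}
Let $f:M\to\HP^n$, $n\ge2$, be a Frenet curve with tangent curve $\tilde f$ with respect to $H$. Let $\Xi$ be the set of currents $*Q+\eta$ with $\eta\in\Omega^1(\Rr)$.
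\begin{enumerate}
\item[(i)] $\tilde f$ is harmonic if and only if some $\xi\in\Xi$ has values in $H$. If in addition $\tilde A\tilde Q=0$, then $\xi=*Q$ and $f$ is harmonic.
\item[(ii)] If $Q\not\equiv0$, then $\Xi$ is empty, a point or a real line. The hyperplanes containing the values of some $\xi\in\Xi$ form at most $n+1$ independent proper subspaces of the dual projective space.
\item[(iii)] If $M=S^2$ or $A\equiv0$, then $\tilde f$ is harmonic if and only if $QV\subset H$, and in this case $f$ is harmonic.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The only $H$--valued form $*Q+\eta$ with $\eta\in\Omega^1(\Rr)$ is $\xi=\pi{*Q}=*\tilde Q\pi$. So the first claim follows from Theorem \ref{t:currents}. If $\xi$ is closed, then $*\eta=S\eta$ by Lemma \ref{l:normal}(ii). Thus $S\xi+*\xi=2{*\eta}$, and $(1-\pi)S\xi=2{*\eta}$. By \eqref{eq:osc},
\[
(*\tilde A)_X(*\tilde Q)_Y\,\pi=(\delta_0)_X(*\eta)_Y ,
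\]
so $\eta=0$ if and only if $\tilde A\tilde Q=0$.

(ii) If $QV\subset V_k$ with $0\le k<n$, then \eqref{eq:dQ} gives $\delta_k\wedge*Q=0$, so $QV\subset V_{k-1}$ by type. Hence, as in \cite{Le}, the form induced by $Q$ on $V/V_{n-1}$ is nonzero on a nonempty open set $U$.

The difference $\eta$ of two elements of $\Xi$ is closed, and it is a holomorphic section of the complex line bundle $K\Rr_+$ by Lemma \ref{l:normal}(ii). The equation $(d\eta)_-=0$ reads
\begin{equation}\label{eq:iso}
A\wedge\eta+\eta\wedge Q=0 .
\end{equation}
With respect to left multiplication by $S$, the first term is antilinear in $\eta$. The second is linear, and it is injective over $U$. So at each point of $U$ the solutions of \eqref{eq:iso} form at most a real line. Since holomorphic sections with real quotient are constant multiples of each other, $\dim_\R\Xi\le1$.

For $\xi\in\Xi$ let $\xi^\perp=\{\alpha\in(\H^{n+1})^*\mid\alpha\xi=0\}$. This is a proper subspace, since $\xi_-=*Q\not\equiv0$. Suppose that $\Xi$ is a line $\xi_t=\xi_0+t\eta$, and that $\sum\alpha_a=0$ with $\alpha_a\in\xi_{t_a}^\perp$ for distinct $t_a$. Then $(\sum t_a\alpha_a)\eta=0$. So $\sum t_a\alpha_a$ vanishes on $L$, and is zero by \eqref{eq:delta}. Repeating this gives $\sum t_a^m\alpha_a=0$ for all $m$, whence all $\alpha_a=0$. The spaces $\xi_t^\perp$ are therefore independent.

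(iii) The case $Q\equiv0$ is trivial. Otherwise $\Xi\subset\{*Q\}$, by Lemma \ref{l:normal}(ii) if $M=S^2$ and by \eqref{eq:iso} if $A\equiv0$. Now apply (i).
\end{proof}

\begin{cor}\label{c:all}
Let $M$ be compact and let $f:M\to\HP^n$, $n\ge2$, be a Frenet curve. If the dual curve of $f$ is a twistor projection, then all osculates of $f$ are Willmore. Otherwise the osculate $M\to S^4$ with respect to almost every $2$--dimensional $H$ is not Willmore.
\end{cor}
\begin{proof}
If $Q\equiv0$, then $\tilde Q\equiv0$ for every osculate. Otherwise $Q$ induces a nonzero form on $V/V_{n-1}$, so $\tilde Q\not\equiv0$ for every osculate. Apply Theorem \ref{t:harm}(ii) to the osculates in $\HP^2$, or to $f$ itself if $n=2$. Almost none of their tangent curves is harmonic, and in $\HP^1$ harmonic means Willmore. Fubini's theorem on the space of pairs of subspaces finishes the proof.
\end{proof}

\begin{cor}\label{c:twistor}
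Let the Frenet curve $f$ be the twistor projection of a holomorphic curve $h:M\to\CP^{2n+1}$ with complex span $P\subset\H^{n+1}$. The tangent curve with respect to $H$ is harmonic if and only if $P\cap Pj\subset H$.
\end{cor}
\begin{proof}
Let $H=\ker\alpha$. Since $\nabla S=2{*Q}$, the condition $QV\subset H$ says that $\alpha S$ is constant. The $i$--eigenspaces of $S$ are the $n$-th osculating spaces of $h$, and they span $P$. So $\alpha S$ equals a constant $\alpha'$ exactly if $\alpha'(v)=\alpha(v)i$ on $P$ and $\alpha'(v)=-\alpha(v)i$ on $Pj$. These equations are consistent exactly if $\alpha$ vanishes on $P\cap Pj$.
\end{proof}

\begin{example}
The quaternionic structure of $\C^2=\H$ induces one on $\Sym^5\C^2=\H^3$. The curve $h([v])=[v^5]$ has second osculating space $v^3\Sym^2\C^2$, which is complementary to its image $(vj)^3\Sym^2\C^2$ under $j$. So the twistor projection $f:S^2\to\HP^2$ is a Frenet curve with $A\equiv0$, and it is Willmore. Here $P=\H^3$, so no tangent curve of $f$ is Willmore. This contradicts \cite[Thm.~3.4]{LP}. The proof given there takes a primitive of $\delta_0$ with values in $\tilde L$, whereas a primitive only has values in $H$.
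\end{example}

\begin{example}
Let $(x_0,\dots,x_3)=(1,i,\frac{3+4i}5,\frac{4+3i}5)$ and $e_a=\exp(x_az-\bar x_a\bar z)$. Define
\[
\psi=(e_a+jx_a\bar e_a)_{a=0}^3:\ \C/5\pi\mathbb Z[i]\to\H^4 .
\]
In the notation of Lemma \ref{l:frame} we have $\dbar\psi=\psi j$. On the eight complex components of $\psi$, the operator $\del$ acts by the distinct scalars $\pm x_a$. So $\psi_m=\del^m\psi$ makes sense for all integers $m$, and $\psi_{-4},\dots,\psi_3$ is a complex frame. Since $\psi_mj=(-1)^{m+1}\psi_{-m-1}$, the curve $L=\psi\H$ is an unramified Frenet curve with $q=1$.

With $s=48i/25$ we have $\prod(x^2-x_a^2)=x^8-sx^6-2x^4+sx^2+1$. Hence
\[
d\psi_3=(\psi_2s+2\psi_0-\psi_1js-\psi_3j)\,dz-\psi_2\,d\bar z .
\]
Define $\eta\in\Omega^1(\Rr)$ by $\eta\psi_3=\psi i\,dz$. Both $d\eta$ and $d{*A}$ vanish on $V_2$ by type. Using \eqref{eq:A} and $(d\omega)v=d(\omega v)+\omega\wedge dv$, we find
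\[
(d{*A})\psi_3=-2\psi ji\,d\bar z\wedge dz=-(d\eta)\psi_3 .
\]
So $*Q+\eta$ is a current and $*Q$ is not. This torus is Willmore but not harmonic, contrary to \cite[Thm.~3.2]{LP}. The proof given there omits the constraint \eqref{eq:lin}.
\end{example}

\begin{rem}
Three questions remain open. We do not know whether a Willmore sphere with Weierstrass points is always harmonic, or whether Theorem \ref{t:exist} holds for curves which are neither harmonic nor unramified. For $n\ge3$ and $Q\not\equiv0$, we also do not exclude in general that all \emph{first} osculates are Willmore.
\end{rem}

\section{Technical Lemmas}

It remains to prove the facts used above about a fixed Frenet curve. Over a disc with coordinate $z=x+iy$ we trivialize $(V,\nabla)$ and regard $V$ as a complex bundle through right multiplication by $i$. We write $dv=\del v\,dz+\dbar v\,d\bar z$, so that $\del(vj)=(\dbar v)j$. Let $E_m=\{v\in V_m\mid Sv=vi\}$.

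For $v\in E_n$, the four parts of $\omega$ in \eqref{eq:T} send $v$ into $E_n\,dz$, $E_n\,d\bar z$, $E_nj\,d\bar z$ and $E_nj\,dz$ respectively. Hence $\omega\in\Tt$ if and only if, for all $v\in E_m$, the coefficients in $\omega v=v_1dz+v_2d\bar z$ satisfy
\begin{equation}\label{eq:Tloc}
v_1\in E_{m+1}\quad(m<n),\qquad v_2\in E_m+E_0j\quad(m\le n).
\end{equation}

\begin{lemma}\label{l:frame}
Locally $E_0$ has a nowhere vanishing section $\psi$ with $\dbar\psi=\psi jq$ for a complex function $q$. Away from $D$, the sections $\psi_l=\del^l\psi$ with $0\le l\le m$ form a frame of $E_m$, and
\begin{equation}\label{eq:A}
\dbar\psi_m\equiv\psi j\,\del^mq\mod E_{m-1},\qquad A\psi_m=\psi j\,\del^mq\,d\bar z,\qquad 0\le m\le n.
\end{equation}
Conversely, if $\dbar\psi=\psi jq$ and $\psi_0,\dots,\psi_n$ is a quaternionic frame, then $\psi\H$ is an unramified Frenet curve with $S\psi_m=\psi_mi$.
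\end{lemma}
\begin{proof}
By \eqref{eq:Tloc}, a frame of $E_0$ satisfies $\dbar\psi=\psi c+\psi jq$ with complex $c$ and $q$. A complex rescaling removes $c$. The claim about frames follows from \eqref{eq:Tloc} and $\delta_k\ne0$. Since $\del(\psi j)=-\psi\bar q$, induction gives the first formula in \eqref{eq:A}. It implies the second formula and, by \eqref{eq:Tloc}, the converse.
\end{proof}

Choose $S$--invariant line bundles $L_k$ with $V_k=V_{k-1}\oplus L_k$, and view $\delta_k$ as a form with values in $\Hom(L_k,L_{k+1})$. The second part of the next lemma extends \cite[Lemmas 4.2--4.4]{LP}, which treat $k=n$.

\begin{lemma}\label{l:normal}
Let $\eta\in\Omega^1(\End(V))$ satisfy $d\eta\in\Omega^2(\Rr_-)$.
\begin{enumerate}
\item[(i)] If $\eta$ is a multiplier, there is a section $C$ of $\Ff_2$ over $M\setminus D$ such that $\eta-\nabla C$ has values in $\Hom(V/V_1,L)$.
\item[(ii)] If $\eta$ has values in $\Hom(V/V_{k-1},L)$ with $1\le k\le n$, then $\rho=\eta|_{V_k}$ is a holomorphic section of $K\Hom_+(V_k/V_{k-1},L)$. Hence $\rho\,\delta_{k-1}\cdots\delta_0\in H^0(K^{k+1})$.
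\end{enumerate}
\end{lemma}
\begin{proof}
(i) We start with $\eta V\subset V_{n-1}$. Suppose that $\eta V\subset V_k$ with $1\le k<n$. Projecting $d\eta$ to $V/V_k$ gives $\delta_k\wedge\eta=0$, so $*\eta\equiv S\eta$ modulo $V_{k-1}$. Away from $D$ we can therefore write $\eta\equiv\delta_{k-1}C$ modulo $V_{k-1}$, where $C$ is a section of $\Hom(V/V_k,L_{k-1})\subset\Ff_2$.

The form $\eta-\nabla C$ has values in $V_{k-1}$. It is again a multiplier, because $\eta_k$ and $\eta_{k-1}$ are replaced by $0$ and $\eta_{k-1}+C\delta_k$. We end with an $L$--valued multiplier. It satisfies $\eta_0\delta_0=0$ and so vanishes on $V_1$.

(ii) Projecting $d\eta$ to $V/L$ gives $\delta_0\wedge\eta=0$, and restricting it to $V_{k-1}$ gives $\rho\wedge\delta_{k-1}=0$. So $*\eta=S\eta$ and $*\rho=\rho S$. In particular $\eta_-V_k=0$. In
\[
0=(d\eta)_+=d^{\hat\nabla}\eta_++[(A+Q)\wedge\eta_-]
\]
the bracket vanishes on $V_k$, since $A$ and $Q$ preserve $V_k$. As $V_k$ is a holomorphic subbundle for $\hat\nabla$, what remains says that $\rho$ is holomorphic.
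\end{proof}

From now on $M$ is compact. Let
\[
\Tt^2=\Lambda^2T^*M\otimes\big((\Ff_{-1})_++\Hom_-(V,L)+\Hom_-(V/V_{n-1},V)\big).
\]
This bundle does not depend on $J$. Choose auxiliary metrics, and let $\Nn^1$ and $\Nn^2$ be the orthogonal complements of $\Tt$ and $\Tt^2$. Let $\Pi_\mu$ be the projection onto $\Nn^1$ along $\Tt_\mu$, let $\Pi=\Pi_0$, and let $\Pi^2$ be the projection onto $\Nn^2$ along $\Tt^2$. For small $(u,\mu)$ put
\[
\Phi(u,\mu)=\Pi_\mu(\omega_0+\tau),\qquad \tau=(1+u)^{-1}\nabla u .
\]
Then $B=1+u$ and $J_\mu$ define a Frenet curve exactly if $\Phi=0$. As in \eqref{eq:lin}, the linearization of $\Phi$ at $0$ is
\[
d_0(u,\mu)=\Pi(\nabla u+\omega_0\circ\mu).
\]
Finally, let $d_1=\Pi^2d:\Gamma(\Nn^1)\to\Gamma(\Nn^2)$.

\begin{lemma}\label{l:complex}
If $\omega\in\Gamma(\Tt)$, then $\omega\wedge\omega$ and $d\omega$ are sections of $\Tt^2$. Moreover
\begin{equation}\label{eq:bianchi}
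d_1\Phi=\Pi^2(\Phi\wedge\Phi-[\tau\wedge\Phi]),\qquad d_1d_0=0,
\end{equation}
and $\Delta=d_0d_0^*+d_1^*d_1$ is elliptic. This remains true if $d_0$ is restricted to $\mu=0$.
\end{lemma}
\begin{proof}
The products $\omega_+'\wedge\omega_+'$, $\omega_+'\wedge\omega_-'$ and $\omega_-''\wedge\omega_+'$ vanish by type. All other terms of $\omega\wedge\omega$ lie in $\Tt^2$ by \eqref{eq:T}. So do $d^{\nabla^0}\omega$ and the curvature of $\nabla^0$. The same holds for $\Tt_\mu$, so every connection in $\nabla^0+\Gamma(\Tt_\mu)$ has curvature in $\Tt^2$.

Applying this to $\nabla+\omega$ gives $d\omega\in\Gamma(\Tt^2)$. Applying it to $\nabla+\tau-\Phi$, where $\nabla+\tau$ is flat, gives the first equation in \eqref{eq:bianchi}. The second is its linearization.

For a real covector $\alpha\ne0$ we have $\alpha\wedge\Tt=\Tt^2$. If $\omega\in\Nn^1$ and $\alpha\wedge\omega\in\Tt^2$, we can therefore find $\omega_1\in\Tt$ with $\alpha\wedge(\omega-\omega_1)=0$. Then $\omega=\Pi(\alpha\otimes u)$ for some $u$. So the symbol sequence is exact at $\Nn^1$, which is the ellipticity of $\Delta$.
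\end{proof}

Under the trace pairing the annihilator of $\Ff_m$ is $\Ff_{1-m}$. Hence the annihilator of $\Tt^2$ is
\[
\Cc=(\Ff_2)_+\oplus\{C\in\End_-(V)\mid CL=0,\ CV\subset V_{n-1}\}\supset\Ff_2 .
\]
By Lemma \ref{l:complex}, $d$ maps the sections of $\Tt$ and the forms $\omega_0\circ\mu$ into $\Gamma(\Tt^2)$. Integration by parts then shows that $\nabla C$ is a weak multiplier for every $C\in\Gamma(\Cc)$.

\begin{lemma}\label{l:weak}
If $\eta$ is a weak multiplier with $d\eta\in\Omega^2(\Rr)$, then $\eta-\nabla C$ is a multiplier for some $C\in\Gamma(\Cc)$.
\end{lemma}
\begin{proof}
The first condition in \eqref{eq:weak} means
\begin{equation}\label{eq:ann}
\eta_+'\in\Omega^1(\Ff_1),\quad\eta_+''\in\Omega^1(\Ff_2),\quad\eta_-'L=0,\quad\eta_-''V\subset V_{n-1}.
\end{equation}
So it suffices to achieve $\eta_-\in\Omega^1(\Ff_2)$. Suppose that $\eta_-\in\Omega^1(\Ff_m)$ with $-n\le m\le1$. Let $a_{k,l}$ and $b_{k,l}$ be the components $L_l\to L_k$ of $\eta_-'$ and $\eta_-''$ with $l-k=m$. Reduce $(d\eta)_-=d^{\hat\nabla}\eta_-+[(A+Q)\wedge\eta_+]$ modulo $\Ff_m$. By type we obtain
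\begin{equation}\label{eq:koszul}
\delta_k\wedge b_{k,l-1}+a_{k+1,l}\wedge\delta_{l-1}=0,\qquad l-k=m+1,
\end{equation}
where terms with an index out of range are omitted.

The cases $k=-1$ and $l=n+1$, together with \eqref{eq:ann}, show that the only components which can be nonzero are the pairs $(a_{k+1,l},b_{k,l-1})$ with $0\le k<n$ and $0<l\le n$. For each pair, \eqref{eq:koszul} gives a unique section $C_{k,l}$ of $\Hom_-(L_l,L_k)$ over $M\setminus D$ with
\[
\delta_kC_{k,l}=a_{k+1,l},\qquad C_{k,l}\delta_{l-1}=-b_{k,l-1}.
\]

We claim that $C_{k,l}$ is smooth at each point $z=0$ of $D$. In local frames it is given by a complex function $c$. As $C_{k,l}$ is antilinear, the two equations say that $F=z^rc$ and $G=\bar z^sc$ are smooth, where $r$ and $s$ are the vanishing orders of $\delta_k$ and $\delta_{l-1}$. Since $\bar z^sF=z^rG$, the Taylor series of $F$ is divisible by $z^r$. By Borel's lemma, $F$ is a smooth multiple of $z^r$ plus a function vanishing to infinite order. Hence $c$ is smooth.

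Thus $C=\sum C_{k,l}\in\Gamma(\Cc)$, and $\eta-\nabla C$ is a weak multiplier whose anticommuting part lies in $\Omega^1(\Ff_{m+1})$. Induction on $m$ finishes the proof.
\end{proof}

The next lemma controls the second order obstructions. We say that a real quadratic form has \emph{infinite index} if it is positive definite on subspaces of arbitrarily large dimension.

\begin{lemma}\label{l:index}
Let $\eta$ be a closed weak multiplier which is not of the form $\nabla C$ with $C\in\Gamma(\Cc)$. Then
\[
I(u)=\int_M\tr{\eta\wedge u\nabla u}
\]
has infinite index on $T_0=\{u\in\Gamma(\End(V))\mid\nabla u\in\Gamma(\Tt)\}$.
\end{lemma}
\begin{proof}
By Lemmas \ref{l:weak} and \ref{l:normal}(i), there is a section $C$ of $\Cc$ over $M\setminus D$ such that $\eta-\nabla C$ has values in $\Hom(V/V_1,L)$. This form is not identically zero. Otherwise $C$ would agree with a smooth local primitive of $\eta$ near each point of $D$, and would extend to $M$.

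For $C_1\in\Gamma(\Cc)$ and $u\in T_0$, Lemma \ref{l:complex} gives
\[
\int_M\tr{\nabla C_1\wedge u\nabla u}=-\int_M\tr{C_1\nabla u\wedge\nabla u}=0 .
\]
So we may subtract $\nabla C_1$ from $\eta$, where $C_1$ is a cutoff of $C$. By Lemma \ref{l:normal}(ii) and its proof, we then have on some disc $U\subset M\setminus D$
\[
\eta=\psi\,dz\,\theta,\qquad\theta(V_{k-1})=0,\qquad\theta(\psi_k)=p ,
\]
where $2\le k\le n$ and $p$ is a complex function without zeros.

We construct rapidly oscillating approximate elements of $T_0$. Choose a real $\chi\in C_c^\infty(U)$ with $\int p\chi^2\,dx\,dy\ne0$ and a unit complex number $\sigma$. For large $\lambda>0$ put $e=\exp\lambda(\sigma\bar z-\bar\sigma z)$ and
\[
\phi=\sum_{m=0}^{3n+2}\lambda^{-m-1}(a_me+b_m\bar e),
\]
where
\[
a_0=\psi j\chi\bar\sigma,\quad b_0=0,\quad a_{m+1}=(b_mjq-\dbar a_m)\bar\sigma,\quad b_{m+1}=(\dbar b_m-a_mjq)\bar\sigma .
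\]
By telescoping,
\begin{equation}\label{eq:wkb}
\dbar\phi-\phi jq=\psi j\chi e+r,\qquad\|r\|_{C^l}=O(\lambda^{l-3n-3}).
\end{equation}
For $m\le n$, induction gives
\begin{equation}\label{eq:lead}
a_m\equiv(-1)^m\psi_mj\chi\bar\sigma^{m+1},\qquad b_m\equiv0\mod V_{m-1}.
\end{equation}

Define $u$, with support in that of $\chi$, by $u\psi_m=\del^m\phi$ for $0\le m\le n$. Then $\|u\|_{C^1}=O(\lambda^n)$. The $dz$--coefficient of $(\nabla u)\psi_m$ vanishes for $m<n$. By \eqref{eq:A}, the $d\bar z$--coefficients $\epsilon_m$ satisfy
\[
\epsilon_0=\psi j\chi e+r,\qquad\epsilon_{m+1}=\del\epsilon_m+\epsilon_0j\,\del^mq .
\]
Thus $\epsilon_m$ is a section of $E_m+E_0j$, up to a fixed linear differential operator of order $m$ applied to $r$. By \eqref{eq:Tloc} and \eqref{eq:wkb}, we get $\|\Pi\nabla u\|_{C^1}=O(\lambda^{-2n-2})$.

Restrict $d_0$ to $\mu=0$, let $G$ be the Green operator of the resulting $\Delta$, and put $\hat u=d_0^*Gd_0u$. Then $u-\hat u\in T_0$, and the Schauder estimates give $\|\hat u\|_{C^1}=O(\lambda^{-2n-2})$. Hence $I(u-\hat u)=I(u)+O(\lambda^{-n-2})$.

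Since $(\nabla u)\psi=\epsilon_0\,d\bar z$, we have
\[
\tr{\eta\wedge u\nabla u}=-2\Re(\theta(u\epsilon_0)i)\,dx\wedge dy .
\]
Moreover $u\epsilon_0=\phi j\chi e+ur$, so \eqref{eq:lead} gives $\theta(u\epsilon_0)=(-\sigma/\lambda)^{k+1}p\chi^2+O(\lambda^{-k-2})$. Therefore
\[
I(u-\hat u)=-2\lambda^{-k-1}\Re\Big(i(-\sigma)^{k+1}\int p\chi^2\,dx\,dy\Big)+O(\lambda^{-k-2}),
\]
and a suitable $\sigma$ makes the leading term positive.

Finally, do this for any finite number of functions $\chi$ with disjoint supports, using the same $\lambda$. The mixed terms of $I$ are $O(\lambda^{-n-2})$. So for large $\lambda$ the Gram matrix of $I$ on the resulting elements of $T_0$ is positive definite.
\end{proof}

The following algebraic fact is a variant of a lemma of Agrachev from control theory \cite[Ch.~20]{AS}. A zero $v$ of a quadratic map $\Theta:T\to Y$ is \emph{regular} if $\Theta(v,\cdot):T\to Y$ is onto.

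\begin{lemma}\label{l:quad}
Let $\Theta:T\to Y$ be a quadratic map of real vector spaces with $\dim Y<\infty$. If $\ell\circ\Theta$ has infinite index for every nonzero $\ell\in Y^*$, then the regular zeros of $\Theta$ span $T$.
\end{lemma}
\begin{proof}
Call $v$ and $w$ orthogonal if $\Theta(v,w)=0$. Let $Z=\bigcap\Theta(T')$, where $T'$ runs over the subspaces of finite codimension. The vectors orthogonal to finitely many given ones form such a subspace, so $Z$ is a convex cone. We prove $Z=Y$ by induction on $\dim Y$, the case $Y=0$ being trivial.

Let $y\neq0$, complete it to a basis by vectors $y_a$, and fix $T'$. The induction hypothesis for $Y/\R y$ gives mutually orthogonal $v_a^\pm\in T'$ with $\Theta(v_a^\pm)=\pm y_a+c_a^\pm y$. If some $c_a^++c_a^-\ne0$, then $\Theta(T')$ contains $y$ or $-y$. Otherwise $\Theta$ maps the span of the $v_a^\pm$ onto a hyperplane $\ker\ell$ with $\ell(y)=1$. Adding an orthogonal $v\in T'$ with $\ell\Theta(v)=1$ then shows that $y\in\Theta(T')$. As the subspaces $T'$ are closed under finite intersections, we conclude that $Z\cup(-Z)=Y$.

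Suppose that $Z\ne Y$. Then $Z\subset\{\ell\ge0\}$ for some $\ell\ne0$, and so $Z\supset\{\ell>0\}$. Given any $y$ and $T'$, choose $v\in T'$ with $\ell\Theta(v)<\ell(y)$. Then $y-\Theta(v)\in Z$ is attained in $T'$ orthogonally to $v$, so $y\in\Theta(T')$. This contradiction proves $Z=Y$.

Now let $v_0\in T$, and let the $y_a$ be a basis of $Y$. Choose $v_1$ and $w_a^\pm$, orthogonal to $v_0$ and to each other, with $\Theta(v_1)=-\Theta(v_0)$ and $\Theta(w_a^\pm)=\pm y_a$. The two vectors $\pm v_0+v_1+\sum(w_a^++w_a^-)$ are regular zeros with difference $2v_0$.
\end{proof}

Kuranishi's reduction \cite{Ku} now yields the multiplier rule.

\begin{cor}\label{c:lagrange}
The tangents $(u,\mu)$ of variations by Frenet curves span the space $T=\ker d_0$ of all smooth solutions of \eqref{eq:lin}. If $\gamma\in\Omega^1(\End(V))$ satisfies $\int_M\tr{\gamma\wedge\nabla u}=0$ for all these tangents, then $\gamma+\eta$ is closed for some weak multiplier $\eta$.
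\end{cor}
\begin{proof}
Let $\Hh=\ker\Delta\subset\Gamma(\Nn^1)$, which is finite dimensional. For small $v\in T$ consider the equation
\begin{equation}\label{eq:kur}
\Phi(v+d_0^*w)+d_1^*d_1w=\kappa,\qquad w\perp\Hh,\quad\kappa\in\Hh .
\end{equation}
Its linearization in $(w,\kappa)$ is $\Delta w-\kappa$. This is an isomorphism onto $C^{0,1/2}$ if $w$ is taken in $C^{2,1/2}$. The implicit function theorem gives small solutions $w(v)$ and $\kappa(v)$, which depend smoothly on $v$. Both vanish to second order at $v=0$, because $d_0v=0$. Near zero, \eqref{eq:kur} is a quasilinear elliptic system for $w$. So $w$ is smooth on $M$, jointly with $v$ in any finite dimensional subspace of $T$.

If $\kappa(v)=0$, then $\Phi=\Phi(v+d_0^*w)$ lies in the image of $d_1^*$. By \eqref{eq:bianchi},
\[
\|\Phi\|_{L^2}\le c\|d_1\Phi\|_{L^2}\le c'(\|\Phi\|_{C^0}+\|\tau\|_{C^0})\|\Phi\|_{L^2}.
\]
So $\Phi=0$ for small $v$, and we obtain a Frenet curve.

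Let $\Theta:T\to\Hh$ be the quadratic term of $\kappa$. By \eqref{eq:kur} it is the $\Hh$--component of the quadratic term of $\Phi$. For $h\in\Gamma(\Nn^1)$ define a smooth form $\eta_h$ by
\[
\int_M\tr{\eta_h\wedge\omega}=-(h,\Pi\omega)_{L^2}\quad\text{for all }\omega\in\Omega^1(\End(V)).
\]
Let $0\ne h\in\Hh$. Since $d_0^*h=0$, the form $\eta_h$ is a closed weak multiplier. If $\eta_h=\nabla C$ with $C\in\Gamma(\Cc)$, then $d_1h=0$ would give $\|h\|^2=\int\tr{C\,dh}=0$. So Lemma \ref{l:index} applies to $\eta_h$. For $u\in T_0$ we have
\[
(h,\Theta(u,0))_{L^2}=-(h,\Pi(u\nabla u))_{L^2}=\int_M\tr{\eta_h\wedge u\nabla u}.
\]
By Lemma \ref{l:quad}, the regular zeros of $\Theta$ therefore span $T$.

Let $v$ be a regular zero, and choose $T_1\subset T$ such that $\Theta(v,\cdot):T_1\to\Hh$ is an isomorphism. The map $(t,v_1)\mapsto t^{-2}\kappa(t(v+v_1))$ is smooth near the origin of $\R\times T_1$, and it equals $\Theta(v+v_1)$ at $t=0$. By the implicit function theorem it vanishes along a smooth curve $v_1(t)$ with $v_1(0)=0$. This gives a variation by Frenet curves with tangent $v$, and proves the first claim.

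For the second claim, write $\int\tr{\gamma\wedge\nabla u}=(g,(u,\mu))_{L^2}$ with $g$ smooth. Then $g\perp T$. Let $h=Gd_0g$, where $G$ is now the Green operator of the full operator $\Delta$. The section $g-d_0^*h$ lies in $T$ and is orthogonal to $T$, so $g=d_0^*h$. This means that
\[
\int_M\tr{(\gamma+\eta_h)\wedge\nabla u}+\int_M\tr{\eta_h\wedge(\omega_0\circ\mu)}=0
\]
for all $u$ and $\mu$. Hence $\eta_h$ is a weak multiplier and $\gamma+\eta_h$ is closed.
\end{proof}

\end{document}
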